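\documentclass[amsmath,amssymb,pra,preprint]{revtex4-1}
\usepackage{bm}
\newcommand{\mbf}[1]{{\mathbf{#1}}}
\newcommand{\hR}{\hat{\mathbf{R}}}
\newcommand{\hph}{\hat{\bm{\varphi}}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcy}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Universal attraction in higher partial waves
of fermionic dimer-dimer scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher partial waves in collisions of two fermionic dimers are treated
analytically, starting from the full four-particle problem. For
finite-range potentials the leading term of the phase shift at large
angular momentum $L$ is derived in closed form. It depends only on
on-shell two-fermion data, includes the finite-range corrections to all
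orders, and remains valid in an energy interval that extends above the
breakup thresholds. For zero-range forces with scattering length $a>0$,
the threshold parameter $a_L$ in $\tan\delta_L\simeq-a_Lp^{2L+1}$ is
proved to be negative for every even $L\ge2$. In particular,
$a_2<-4.5\times10^{-4}a^5$. Thus, at threshold the well-known repulsion
between dimers is confined to the $s$ wave, and all other allowed waves
are attractive.
\end{abstract}

\maketitle

\section{Introduction}

Two-component fermions with a large positive scattering length $a$ form
shallow dimers whose collisions are universal. The dimer-dimer scattering
length $a_{dd}\approx0.6a$ was found by Petrov, Salomon, and Shlyapnikov
\cite{petrov}, and finite collision energies were considered in
Refs.~\cite{stecher,dincao,elhatisari}. The benchmark is the
momentum-space calculation of Deltuva \cite{deltuva17}. It gives
$a_{dd}/a=0.5986(5)$ and the effective range $r_{dd}/a=0.133(2)$, together
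with their corrections linear in the two-fermion effective range $r_e$. It
also displays the small $d$-wave phase shift below the dimer breakup
threshold, and it was later extended to breakup and recombination
\cite{deltuva21}. These results are numerical, and their independence of
the potential is inferred from a comparison of models. Much less is known
beyond the lowest waves. The interaction is commonly pictured as a
soft-core repulsion \cite{levinsen}, and the resonating group method yields
potentials that are repulsive in all partial waves \cite{naidon}.

The present work extends the universal description of Ref.~\cite{deltuva17}
to arbitrarily high partial waves, with proofs. The first result,
Eq.~(\ref{eq:main}), is the exact large-$L$ form of the phase shift for a
general finite-range potential, with no expansion in the range. The second,
Eqs.~(\ref{eq:bound}) and (\ref{eq:sign}), is an explicit bound showing
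that zero-range dimers attract each other at threshold in every even wave
with $L\ge2$.

Several ideas used here are classical. The decay of partial waves is tied
to the nearest singularity in momentum transfer \cite{lehmann}, which for
loosely bound systems can be an anomalous threshold \cite{karplus}.
Peripheral collisions are expected to be dominated by low orders of
multiple scattering \cite{chew,sloan}. The new point is the control of all
rescattering and exchange terms in the four-fermion problem. The threshold
bound is of the Spruch-Rosenberg type \cite{spruch} and rests on Goto's
recent theorem on the zero-range ground-state energy \cite{goto}.

Section \ref{sec:th} sets up the amplitude and reduces it to a three-body
expression. The phase shifts and threshold parameters are evaluated in
Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} summarizes the findings and
their limitations.

\section{Theory \label{sec:th}}

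\subsection{Scattering amplitude}

Units with $\hbar=m=1$ are used. Fermions 1 and 3 have spin up, and 2 and 4
have spin down. In the center-of-mass frame
$H=H_0+v_{12}+v_{34}+v_{14}+v_{32}$ acts on states that are odd under the
permutations $P_{13}$ and $P_{24}$. For finite-range forces the
assumptions are as follows.

(i) The potential $v$ is bounded, self-adjoint, real, and rotationally
invariant. It may be nonlocal. It acts only within pair distances
$r\le r_0$, where $r_0$ need not be small.

(ii) The lowest eigenvalue of $h=-\nabla^2+v$ is $-\gamma^2$. The dimer
state $\phi$ is a real normalized $s$ wave, equal to
$Ce^{-\gamma r}/(\sqrt{4\pi}\,r)$ for $r>r_0$, with $C\ne0$. The
three-fermion system has no spectrum below $-\gamma^2$.

(iii) The relative dimer momentum obeys $0<p<\sqrt5\,\gamma$, and
$E=p^2/2-2\gamma^2$ is neither a threshold nor an eigenvalue of $H$.

One dimer can break up for $p>\sqrt2\,\gamma$, and both can for
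$p>2\gamma$. Let $G=(H-E-i0)^{-1}$, and let $\varrho$ be one plus the
four-body hyperradius. The limiting absorption principle states that, away
from thresholds and eigenvalues,
\begin{equation}\label{eq:lap}
\|\varrho^{-1}G\varrho^{-1}\|<\infty .
\end{equation}
See Ref.~\cite{pss}, and Refs.~\cite{abg,damak} for nonlocal short-range
forces. Being an operator bound, Eq.~(\ref{eq:lap}) is uniform in $L$.

Convenient coordinates are
\begin{equation}
\mbf r=\mbf r_1-\mbf r_4,\quad
\mbf x=\tfrac12(\mbf r_1+\mbf r_4)-\mbf r_2,\quad
\mbf y=\mbf r_3-\tfrac12(\mbf r_1+\mbf r_4),\quad
\mbf R=\tfrac12(\mbf x+\mbf y),
\end{equation}
with measure $d^3r\,d^3x\,d^3y$. For even $L$ the free state of the dimers
(12) and (34) is
\begin{equation}\label{eq:Phi}
\Phi=\phi(\mbf x+\mbf r/2)\,\phi(\mbf y+\mbf r/2)\,f(\mbf R-\mbf r/2),
\qquad f(\mbf R)=j_L(pR)Y_{LL}(\hR).
\end{equation}
It is invariant under $P_{13}P_{24}$. Hence
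$(H-E)(1-P_{13})\Phi=\mca s$, where $s=v_{14}\Phi$ and
$\mca=(1-P_{13})(1-P_{24})$. The scattering state is
$\Psi=(1-P_{13})\Phi-G\mca s$. The standard two-cluster formula for the
elastic element $S_L=|S_L|e^{2i\delta_L}$ reads
\begin{subequations}\label{eq:M}
\begin{align}
\frac{S_L-1}{2i}&=-4pM_L,\\
M_L=\la\Phi|v_{14}|\Psi\ra&=\la\Phi|s\ra-\la P_{13}\Phi|s\ra
-\tfrac14\la\mca s|G|\mca s\ra .
\end{align}
\end{subequations}
The factor 4 counts the two interdimer potentials and twice the reduced
mass of the dimers. The first two terms of $M_L$ are real by rotational and
time-reversal invariance.

In the derivations below $\gamma=1$. The positive constants $c,c'$ and all
$O(\cdot)$ terms may depend on $v$ and $p$, but not on $L$.

\subsection{Localization at large angular momentum}

Define $K=\sqrt{p^2+4}$ and $R_*=L/K$. Let $d$ be the distance of $\mbf R$
from the equatorial circle of radius $R_*$, and let $\Lambda$ be the value
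of $|f|e^{-2R}$ on that circle.

The positive zeros $z_n$ of $j_L$ exceed $L$ and satisfy
$\sum_nz_n^{-2}=1/(4L+6)$. The product formula for $j_L$ gives
\begin{equation}
\lambda(R)\equiv\frac{d}{dR}\ln j_L(pR)
=\frac LR-\sum_n\frac{2p^2R}{z_n^2-p^2R^2}.
\end{equation}
Since $p<K$, this function is $O(1)$ in a complex disc of radius $cL$
around $R_*$. By Cauchy's estimates its $n$th derivative is $O(L^{-n})$
near $R_*$. The radial equation then gives
$\lambda^2=L^2/R^2-p^2+O(1/L)$, and $\lambda>0$ because $j_L(z)$ increases
for $z<L$. In particular, $\lambda(R_*)=2+O(1/L)$. With
$Y_{LL}\propto\sin^L\!\theta\,e^{iL\varphi}$ it follows that, for
$d=O(L^{2/3})$,
\begin{equation}\label{eq:grad}
\nabla\ln f=2\hR+iK\hph+O(L^{-1/3}),\qquad
\partial^n\ln f=O(L^{1-n}).
\end{equation}
Here $\hph$ is the azimuthal unit vector at $\mbf R$.

Up to the first maximum of $j_L$ one has $\lambda'\le-L/R^2$, and beyond it
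$|j_L|$ stays below that maximum. Together with
$\sin^L\!\theta\le e^{-L\cos^2\theta/2}$ this gives the global bound
\begin{equation}\label{eq:gauss}
|f(\mbf R)|e^{-2R}\le c\Lambda\,\mcg(\mbf R),\qquad
\mcg=\exp[-c'\min(d^2/L,d)] .
\end{equation}
The bound survives bounded shifts of the argument of $f$. The function
$\mcg$ describes a ring of length $O(L)$ and thickness $O(\sqrt L)$, so
\begin{equation}\label{eq:ring}
\int d^3R\;\mcg/R^2=O(1).
\end{equation}

The radial integrand below is peaked at $R_*$ with width of order
$\sqrt L$. The identity
$\int_0^\infty j_L^2(pR)e^{-4R}R\,dR=Q_L(1+8/p^2)/2p^2$ and the
large-order form of the Legendre function $Q_L$ therefore give
\begin{equation}\label{eq:I}
I_L\equiv\int_0^\infty j_L^2(pR)e^{-4R}dR
=\frac1{2p}\sqrt{\frac{\pi K}{8}}\,L^{-3/2}
\Big(\frac p{K+2}\Big)^{2L+1}[1+O(L^{-1/3})].
\end{equation}
Since $|Y_{LL}|^2$ is of order $\sqrt L$ on the equator, $I_L/\Lambda^2$ is
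bounded above and below by positive constants.

The alignment of the two dimers is measured by $\epsilon=x+y-2R\ge0$,
because
\begin{equation}\label{eq:align}
x\,|\hat{\mbf x}-\hR|^2+y\,|\hat{\mbf y}-\hR|^2=2\epsilon .
\end{equation}
The dimer state obeys $|\phi|\le ce^{-r}/(1+r)$. Thus, for $r\le r_0$,
\begin{equation}\label{eq:Om}
|\Phi|\le c\,\Omega,\qquad
\Omega=\frac{\Lambda\,\mcg(\mbf R)\,e^{-\epsilon}}{(1+x)(1+y)} .
\end{equation}
After integration over the angle around $\mbf R$, the measure is
$d^3x\,d^3y=(8\pi/R)\,xy\,dx\,dy\,d^3R$, with $|x-y|\le2R\le x+y$.
Integrating over $x$ at fixed $\epsilon$ and using Eq.~(\ref{eq:ring})
gives, for any fixed $n$,
\begin{equation}\label{eq:mom}
\int d^3x\,d^3y\;\Omega^2\,\frac{(1+\epsilon)^n}{(1+x)^{\beta}}=
\begin{cases}O(\Lambda^2),&\beta>0,\\ O(\Lambda^2\ln L),&\beta=0.\end{cases}
\end{equation}
The same holds with $x$ and $y$ interchanged.

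The region $x,y>r_0$ gives
$\int dx\,dy\,e^{-2(x+y)}/xy=e^{-4R}[\ln R+O(1)]/2R$ at large $R$. The
remaining region is controlled by Eq.~(\ref{eq:mom}). Therefore
\begin{equation}\label{eq:N}
N\equiv\int d^3x\,d^3y\,|\Phi|^2_{\mbf r=0}
=\frac{C^4}{4\pi}\,I_L\,[\ln L+O(1)].
\end{equation}
The logarithm arises because fermions 1 and 4 can meet anywhere on the line
between the two spectators. It will be enough to determine $M_L$ up to
$O(\Lambda^2)$.

One more identity is needed. Let $\mcy(\mbf r)=e^{-r}/4\pi r$. Feynman
parametrization gives, for a plane wave of momentum $p$ and hence for $f$,
\begin{equation}\label{eq:two}
\int d^3R'\,f(\mbf R')\,\mcy(\mbf R'-\mbf u)\,\mcy(\mbf R'-\mbf u')
=\int_0^1\frac{dt}{8\pi\mu_t}\,
f\big(t\mbf u+(1-t)\mbf u'\big)\,e^{-\mu_t|\mbf u-\mbf u'|},
\end{equation}
where $\mu_t=\sqrt{1+t(1-t)p^2}\ge1$.

\subsection{Reduction to a three-body resolvent}

Let $\vartheta$ be a smooth cutoff, equal to 1 on $[0,1]$ and to 0 on
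$[2,\infty)$. Set
$\zeta=\vartheta(d^2/L^{4/3})\,\vartheta(\epsilon/L^{1/3})$. By
Eq.~(\ref{eq:Om}), $\|\varrho(1-\zeta)s\|=O(e^{-cL^{1/3}}\Lambda)$.

Split $\zeta=\zeta_3+\zeta_2$ with $\zeta_3=\zeta q(x/y)$ and
$\zeta_2=\zeta q(y/x)$. Here $q$ is smooth, $q(t)+q(1/t)=1$, and $q(t)=0$
for $t\ge2$. In the state $\zeta_3s$, fermion 3 is at a distance of at
least $cL$ from each of the others. The mirror operation
$1\leftrightarrow4$, $2\leftrightarrow3$ preserves $H$ and $s$ and
interchanges $\zeta_2$ with $\zeta_3$. It therefore suffices to treat
$\zeta_3$.

Let $H_{124}$ be the internal Hamiltonian of the subsystem (124). Then
\begin{subequations}
\begin{gather}
H-E=(H_{124}-E_3)+D+v_{34}+v_{32},\\
D=-\tfrac23(\nabla_y^2+K^2/4),\qquad E_3=E-K^2/6=(p^2-8)/3 .
\end{gather}
\end{subequations}
The condition $p^2<5$ means $E_3<-1$. By (ii),
$B=(H_{124}-E_3)^{-1}$ is bounded on $P_{24}$-odd states, and it commutes
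with $D$.

The Combes-Thomas estimate \cite{combes} states that $e^wBe^{-w}$ is
uniformly bounded for $P_{24}$-even functions $w$ with a sufficiently small
Lipschitz constant. Nonlocality does not affect it, since $e^wve^{-w}-v$ is
then small by (i). Consequently $B$ is bounded between spaces with equal
power weights, and it spreads a state only with exponentially decaying
tails. The same holds for the two-body resolvent below its spectrum.

On the support of $\zeta_3$, Eqs.~(\ref{eq:grad}) and (\ref{eq:align}) give
\begin{equation}\label{eq:grady}
\nabla_y\ln\Phi=-\hat{\mbf y}+\hR+\tfrac i2K\hph+O(L^{-1/3})
=\tfrac i2K\hph+O(L^{-1/3}).
\end{equation}
Hence $D\Phi/\Phi=O(L^{-1/3})$, and its $j$th $y$ derivatives are
$O(L^{-j})$ for $j\ge1$. The $j$th $y$ derivatives of $\zeta_3$ are
$O(L^{-2j/3})$, where $\nabla_y\epsilon=\hat{\mbf y}-\hR=O(L^{-1/3})$ is
used. By induction, $D^n(\zeta_3\Phi)$ is $\Phi$ times a function whose
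$j$th $y$ derivatives are $O(L^{-n/3-2j/3})$. Since $D$ commutes with
$v_{14}$ and $P_{24}$, the state $\sigma=(1-P_{24})\zeta_3s$ obeys
\begin{equation}\label{eq:Dn}
\|D^n\sigma\|=O(L^{-n/3}\Lambda\sqrt{\ln L}).
\end{equation}

For a fixed integer $J$ define
\begin{equation}\label{eq:eta}
\eta_3=\sum_{n=0}^{J-1}B^{n+1}(-D)^n\sigma .
\end{equation}
The sum telescopes, so that
\begin{equation}
(H-E)\eta_3=\sigma-B^J(-D)^J\sigma+(v_{34}+v_{32})\eta_3 .
\end{equation}
Apply the Combes-Thomas estimate with $w$ proportional to $\varrho$, or to
the distance of fermion 3 from its nearest neighbor. It shows that, up to
exponentially small tails, all states $B^jD^n\sigma$ lie in the region
where $\varrho=O(L)$ and fermion 3 is at a distance of order $L$ from the
others. Thus $(v_{34}+v_{32})\eta_3$ is exponentially small compared with
$\Lambda$.

Let $\eta$ be the sum of $(1-P_{13})\eta_3$ and its mirror image. It is
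fully antisymmetric, and
\begin{equation}\label{eq:res}
(H-E)\eta=\mca s+\mcr,\qquad
\|\varrho\mcr\|=O(L^{1-J/3}\Lambda\sqrt{\ln L}).
\end{equation}
Hence $G\mca s=\eta-G\mcr$. By Eq.~(\ref{eq:lap}),
$\la\mca s|G|\mcr\ra=O(L^{2-J/3}\Lambda^2\ln L)$.

Furthermore, $\la\mca s|\eta\ra=4\la s|\eta\ra$. The overlap
$\la s|P_{13}\eta_3\ra$ is exponentially small, because fermion 1 is close
to fermion 4 in $s$ and far from it in $P_{13}\eta_3$. For any $n$, a
sufficiently large $J$ therefore gives
\begin{equation}\label{eq:red}
M_L=\la\Phi|s\ra-\la P_{13}\Phi|s\ra-2\la s|\eta_3\ra+O(L^{-n}\Lambda^2).
\end{equation}
To every order in $1/L$ the four-body amplitude is thus fixed by the
three-body resolvent at the single energy $E_3$. Finally,
$\la\mca s|\eta\ra=\la\eta|H-E|\eta\ra-\la\mcr|\eta\ra$ has a real first
term, so
\begin{equation}\label{eq:Im}
\mathrm{Im}\,M_L=O(L^{-n}\Lambda^2)\quad\text{for every }n.
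\end{equation}

\subsection{Zero-range forces at threshold \label{sec:zr}}

For zero range, $\gamma=1/a=1$ and $\phi=\sqrt{8\pi}\,\mcy$. As in
Ref.~\cite{petrov}, the threshold parameters are defined by the solution at
$E=-2$. Replace $f$ in Eq.~(\ref{eq:Phi}) by the harmonic polynomial
\begin{equation}
f=(\mbf n\cdot\mbf R)^L/L!,\qquad \mbf n=(2,2i,0).
\end{equation}
The angular average of $|f|^2$ is $8^LR^{2L}/[L!(2L+1)!!]$. Comparison with
the small-$p$ form of $j_LY_{LL}$ turns Eq.~(\ref{eq:M}) into
\begin{equation}\label{eq:aL}
\tan\delta_L\simeq-a_Lp^{2L+1},\qquad
a_L=\frac{L!\,a^{2L+1}}{8^L(2L+1)!!}\,\alpha_L,\qquad \alpha_L=M_L/\pi .
\end{equation}
In particular, $\alpha_0=a_{dd}/a$.

With $G_0=(H_0+2)^{-1}$, write
$\Psi=(1-P_{13})\Phi+4\pi G_0\mca\,\delta(\mbf r)\xi(\mbf x,\mbf y)$. The
Bethe-Peierls condition $\Psi\propto1/r-1$ at $r\to0$ gives
\begin{subequations}\label{eq:T}
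\begin{gather}
T\xi=\chi\equiv\phi(\mbf x)\phi(\mbf y)f(\mbf R),\\
T=\sqrt{2+\tfrac34(k_x^2+k_y^2)-\tfrac12\mbf k_x\cdot\mbf k_y}
-1+X_{24}+X_{13}-Z .
\end{gather}
\end{subequations}
Here $\mbf k_x$ and $\mbf k_y$ are conjugate to $\mbf x$ and $\mbf y$. The
function $X_{ab}\xi$ is the value of $4\pi G_0P_{ab}\delta(\mbf r)\xi$ at
$\mbf r=0$, and $Z$ is defined likewise with $P_{13}P_{24}$.

In Eq.~(\ref{eq:M}), $v_{14}\Psi$ becomes $-4\pi\delta(\mbf r)$ times the
coefficient of $1/r$ in $\Psi$. This coefficient is
$\xi-(2\pi)^{-1/2}\phi(2\mbf R)f(\mbf R')$, where
$\mbf R'=(\mbf y-\mbf x)/2$. By Eq.~(\ref{eq:two}) at $p=0$, its second part
contributes to $\alpha_L$ the amount
\begin{align}
&512\pi\int d^3R\,\mcy(2\mbf R)f^*(\mbf R)
\int d^3R'\,\mcy(\mbf R+\mbf R')\mcy(\mbf R-\mbf R')f(\mbf R')\nonumber\\
&\qquad=\frac{8}{\pi(L+1)}\int d^3R\,\frac{e^{-4R}}{R}|f|^2=\frac2{L+1}.
\end{align}
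Therefore
\begin{equation}\label{eq:alpha}
\alpha_L=\frac2{L+1}-4\la\chi|T^{-1}|\chi\ra .
\end{equation}
The first term is the repulsive Born exchange term, which gives the
familiar estimate $a_{dd}=2a$ for $L=0$.

Goto proved that the zero-range quadratic form of two equal-mass species
with equal particle numbers is bounded below by the number of pairs times
the dimer energy (Theorem 1.1 and Corollary 1.5 of Ref.~\cite{goto}). The
form of $H+2$ on the state $G_0\mca\,\delta(\mbf r)\xi$ is a positive
multiple of $\la\xi|T|\xi\ra$. Hence $T\ge0$, and the Schwarz inequality
gives, for any trial function $\xi$,
\begin{equation}\label{eq:var}
\la\chi|T^{-1}|\chi\ra\ge\frac{|\la\chi|\xi\ra|^2}{\la\xi|T|\xi\ra}.
\end{equation}
A divergent left side would mean $a_L=-\infty$, in which case the bounds
below hold trivially.

\section{Results \label{sec:res}}

\subsection{Phase shifts at large angular momentum}

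The terms of Eq.~(\ref{eq:red}) are now evaluated up to $O(\Lambda^2)$.

\emph{Exchange term.} Since
$P_{13}\Phi=\phi(\mbf r)\phi(2\mbf R)f(\mbf R')$,
\begin{align}
\la P_{13}\Phi|s\ra={}&8\int d^3r\,(v\phi)(\mbf r)
\int d^3R\,\phi(2\mbf R)f(\mbf R-\mbf r/2)\nonumber\\
&\times\int d^3R'\,f^*(\mbf R')\,
\phi(\mbf R-\mbf R'+\mbf r/2)\,\phi(\mbf R+\mbf R'+\mbf r/2).
\end{align}
The dimer state is the convolution of $\mcy$ with the compactly supported
function $-v\phi$. Equation (\ref{eq:two}) therefore applies to the last
integral, with centers within $O(r_0)$ of $\pm\mbf R$. By
Eq.~(\ref{eq:gauss}) that integral is at most
\[
c\,e^{-2R}\int_0^1dt\,\Lambda e^{2|2t-1|R}\le c\Lambda/R .
\]
Also $|\phi(2\mbf R)f(\mbf R-\mbf r/2)|\le c\Lambda\mcg/R$. Equation
(\ref{eq:ring}) then gives
\begin{equation}\label{eq:ex}
\la P_{13}\Phi|s\ra=O(\Lambda^2).
\end{equation}

\emph{Three-body term.} By Eq.~(\ref{eq:Dn}),
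$\la s|\eta_3\ra=\la s|B|\sigma\ra+O(\Lambda^2)$. Introduce
$\kappa^2=3-p^2/4$, which exceeds 1. Then
\begin{equation}
H_{124}-E_3=(h_{14}+\kappa^2)+D'+v_{12},\qquad
D'=-\tfrac34\big(\nabla_x-\tfrac13\nabla_y\big)^2-K^2/12 .
\end{equation}
Let $\zeta'=\zeta_3[1-\vartheta(x/2r_0)]$. On its support both dimer
functions in $\Phi$ have their asymptotic form for $r\le r_0$. As in
Eq.~(\ref{eq:grady}),
\begin{equation}
\nabla_x\ln\Phi=\tfrac i2K\hph+O(\omega_x),\qquad
\omega_x=L^{-1/3}+\sqrt{\frac{1+\epsilon}{1+x}} .
\end{equation}
The function $\omega_x$ is bounded, since $\epsilon\le2x$. The second
derivatives of $\ln\Phi$, and the first and second derivatives of $\zeta'$,
are also $O(\omega_x)$. Because $-\frac34(iK/3)^2=K^2/12$, the leading terms
cancel and $|D'(\zeta'\Phi)|\le c\,\omega_x\Omega$.

The state $\psi=\zeta'(h_{14}+\kappa^2)^{-1}s$ satisfies
$(H_{124}-E_3)\psi=\zeta_3s+\mcr'$, with
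\begin{equation}\label{eq:Rp}
\mcr'=(\zeta'-\zeta_3)s
+(h_{14}+\kappa^2)^{-1}v_{14}D'(\zeta'\Phi)+v_{12}\psi .
\end{equation}
Let $\varrho_3$ be one plus the hyperradius of (124), and let $\Pi_{12}$
project on $r_{12}\le r_0$. The two-body resolvent produces exponential
decay in $r$. On the range of $\Pi_{12}$ one has $r\ge2x-2r_0$, so this is
also exponential decay in $x$. Equation (\ref{eq:mom}) then gives
\begin{equation}\label{eq:w}
\|\varrho_3^{-1/4}s\|+\|\varrho_3^{1/4}\Pi_{12}\psi\|
+\|\varrho_3^{1/4}\mcr'\|=O(\Lambda).
\end{equation}
For the middle term of Eq.~(\ref{eq:Rp}) this uses
$(1+x)^{1/2}\omega_x^2\le c[L^{-1/6}+(1+\epsilon)(1+x)^{-1/2}]$ on the
support of $\zeta_3$.

Now $B\sigma=(1-P_{24})\psi-B(1-P_{24})\mcr'$. The operator
$\varrho_3^{1/4}B\varrho_3^{-1/4}$ is bounded, and $P_{24}s$ lies in the
range of $\Pi_{12}$. Equation (\ref{eq:w}) thus implies
$\la s|B|\sigma\ra=\la s|\psi\ra+O(\Lambda^2)$. Adding the mirror term and
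removing the cutoffs by Eq.~(\ref{eq:mom}) gives
$2\la s|\psi\ra=\la s|(h_{14}+\kappa^2)^{-1}|s\ra+O(\Lambda^2)$. With
Eqs.~(\ref{eq:red}) and (\ref{eq:ex}),
\begin{equation}\label{eq:imp}
M_L=\la\Phi|t_{14}|\Phi\ra+O(\Lambda^2),\qquad
t=v-v(h+\kappa^2)^{-1}v .
\end{equation}
Here $t$ is the two-fermion transition operator at the energy $-\kappa^2$.

\emph{Two-body term.} On the support of $\zeta$, for $x,y\ge2r_0$ and
$r\le r_0$, Eqs.~(\ref{eq:grad}) and (\ref{eq:align}) give
\begin{equation}
\Phi=\Phi|_{\mbf r=0}\;e^{i\mbf k\cdot\mbf r}\,[1+O(\omega_x+\omega_y)],
\qquad \mbf k=2i\hR-\tfrac12K\hph .
\end{equation}
By Eq.~(\ref{eq:mom}), the error term and the excluded regions contribute
$O(\Lambda^2)$ to $M_L$.

The complex momentum obeys $\mbf k\cdot\mbf k=K^2/4-4=-\kappa^2$, so $t$ is
needed only on shell. Moreover,
$\mbf k^*\!\cdot\mbf k/\mbf k\cdot\mbf k=1-8/\kappa^2$. The matrix element
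of $t$ in the state $e^{i\mbf k\cdot\mbf r}$ is therefore $-4\pi\mcf$,
independently of $\mbf R$, where
\begin{equation}\label{eq:F}
\mcf=\sum_\ell
\frac{(2\ell+1)\,P_\ell(1-8\gamma^2/\kappa^2)}
{k\cot\delta^{(2)}_\ell(k)-ik}\bigg|_{k=i\kappa}.
\end{equation}
Here $\delta_\ell^{(2)}$ are the two-fermion phase shifts and $P_\ell$ are
Legendre polynomials. Thus $M_L=-4\pi\mcf N+O(\Lambda^2)$.

Combining this with Eqs.~(\ref{eq:M}), (\ref{eq:I}), (\ref{eq:N}), and
(\ref{eq:Im}), and restoring $\gamma$, proves the first result. Under
assumptions (i)--(iii), for even $L\to\infty$ and with $\delta_L$ taken
modulo $\pi$,
\begin{subequations}\label{eq:main}
\begin{gather}
\delta_L=\frac{C^4}{\gamma}\sqrt{\frac{\pi K}{2\gamma}}\,
\Big(\frac{p}{K+2\gamma}\Big)^{2L+1}\,
\frac{\mcf\ln L+O(1)}{L^{3/2}},\\
K=\sqrt{p^2+4\gamma^2},\qquad \kappa=\sqrt{3\gamma^2-p^2/4}.
\end{gather}
\end{subequations}
If $\mcf\ne0$, the inelasticity obeys $1-|S_L|=O(L^{-n}|\delta_L|)$ for
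every $n$, even above the breakup thresholds.

\subsection{Finite-range effects}

The potential enters the leading term of Eq.~(\ref{eq:main}) only through
$\gamma$, $C$, and $\mcf$. All three are determined by the on-shell
two-fermion amplitude. This term is therefore universal to all orders in
the range.

For forces acting only in the $s$ wave, as in Ref.~\cite{deltuva17}, the
sum (\ref{eq:F}) has a single term. The effective range expansion
$k\cot\delta_0^{(2)}=-\gamma+r_e(k^2+\gamma^2)/2+\dots$ gives
$C^2=2\gamma/(1-\gamma r_e)$ and
\begin{equation}\label{eq:range}
\frac{C^4\mcf}{\gamma}=\frac{4\gamma}{\kappa-\gamma}\,
\frac{1}{(1-\gamma r_e)^2\,[1-(\kappa+\gamma)r_e/2]} .
\end{equation}
Shape parameters and $p$-wave forces of natural size modify this only at
relative order $(\gamma r_0)^3$.

Near the unitary limit the coefficient (\ref{eq:range}) is positive, so the
high waves are attractive. To leading order they coincide with the Born
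phase shifts of the energy-dependent potential
\begin{equation}
U(R)=-\frac{2C^4\mcf}{\gamma}\,\frac{\ln(\gamma R)}{R^2}\,e^{-4\gamma R}.
\end{equation}
The ratio $\delta_{L+2}/\delta_L$ tends to $[p/(K+2\gamma)]^4$. Below
breakup this limit is less than $(5-2\sqrt6)^2\approx0.0102$, in line with
the strong $s$-wave dominance found in Ref.~\cite{deltuva17}.

\subsection{Threshold parameters for all even $L\ge2$}

For zero-range forces the attraction can be established without taking $L$
large. The first step is an upper bound on $T$.

The operator $X_{24}$ has a symmetric positive kernel in coordinate space.
Acting on the constant function it gives $W(x)=e^{-\sqrt2x}/x$. The
inequality $2|\xi\xi'|\le|\xi|^2+|\xi'|^2$ then implies $X_{24}\le W(x)$,
and likewise $X_{13}\le W(y)$.

Next consider $Z$ on functions symmetric under
$\mbf x\leftrightarrow\mbf y$. Let $\mbf Q$ be conjugate to $\mbf R'$, and
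$\mbf k$ to $\mbf x+\mbf y$. Then $Z$ is diagonal in $\mbf Q$, with a kernel
proportional to $(k^2+k'^2+Q^2/2+2)^{-1}$. This kernel is a positive
superposition of the separable kernels $e^{-tk^2}e^{-tk'^2}$, so $Z\ge0$.
Concavity of the square root now gives, for normalized symmetric states,
\begin{equation}\label{eq:Tup}
\la T\ra\le
\sqrt{2+\tfrac32\la k_x^2\ra-\tfrac12\la\mbf k_x\cdot\mbf k_y\ra}
-1+2\la W(x)\ra .
\end{equation}

Let $u_j\propto(\mbf n\cdot\mbf x)^je^{-x}/x$ and
$g_j\propto(\mbf n\cdot\mbf x)^je^{-bx}$ be normalized, with positive
constants and $b>0$. With $l=L-j$, the binomial theorem gives the source
term, and the trial function is chosen in a similar form:
\begin{equation}
\chi=\sum_{j=0}^L\frac{u_j(\mbf x)\,u_l(\mbf y)}{\sqrt{(2j+1)(2l+1)}},
\qquad
\xi=\sum_{j=0}^L\frac{g_j(\mbf x)\,g_l(\mbf y)}{2\sqrt{(j+1)(l+1)}} .
\end{equation}
The required one-particle integrals are elementary:
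\begin{subequations}
\begin{gather}
\la g_j|u_j\ra^2=\frac{2j+1}{2j+2}\,b^{2j+3}\Big(\frac2{1+b}\Big)^{4j+4},
\qquad \la g_j|k^2|g_j\ra=b^2,\\
\la g_{j+1}|\mbf k|g_j\ra=ib\,\frac{\mbf n^*}{\sqrt8}
\sqrt{\frac{j+1}{2(j+2)}},\\
\la g_j|W|g_j\ra=\frac{b\,\tau^{j+1}}{j+1},\qquad
\tau=\Big(\frac{2b}{2b+\sqrt2}\Big)^2 .
\end{gather}
\end{subequations}
Denote $\mathsf H_L=\sum_{j=1}^{L+1}1/j$. Partial fractions give
\begin{subequations}
\begin{gather}
\|\xi\|^2=n_L\equiv\frac{\mathsf H_L}{2(L+2)},\qquad
\la\chi|\xi\ra=n_L\,b^{L+3}\Big(\frac2{1+b}\Big)^{2L+4},\\
\la\xi|\mbf k_x\cdot\mbf k_y|\xi\ra
=\frac{b^2}4\sum_{j=0}^{L-1}\frac1{(j+2)(l+1)}=b^2c_Ln_L,\qquad
c_L=\frac{(L+2)(\mathsf H_L-1)}{(L+3)\,\mathsf H_L}.
\end{gather}
\end{subequations}
Equations (\ref{eq:alpha}), (\ref{eq:var}), and (\ref{eq:Tup}) prove the
second result. For every even $L$ and every $b>0$,
\begin{subequations}\label{eq:bound}
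\begin{align}
\alpha_L&\le\frac2{L+1}
-\frac{4n_L}{t_L}\,b^{2L+6}\Big(\frac2{1+b}\Big)^{4L+8},\\
t_L&=\sqrt{2+\frac{b^2(3-c_L)}2}-1
+\frac b{2n_L}\sum_{j=0}^L\frac{\tau^{j+1}}{(j+1)^2(L-j+1)} .
\end{align}
\end{subequations}

For $L=2$ take $b=6/5$. Then $n_2=11/48$, $c_2=4/11$, and $\tau<0.3960$.
The square root is below $1.9744$ and the last term of $t_2$ is below
$0.4151$, so $t_2<1.39$. Since $(6/5)^{10}(10/11)^{16}>1.347$, it follows
that $\alpha_2<-0.22$. Equation (\ref{eq:aL}) gives $a_2=\alpha_2a^5/480$.

For $L\ge4$ take $b=1$, so that $\tau=6-4\sqrt2$. From $c_L\ge0$ and
$\la W\ra\le\tau$ one has $t_L\le\sqrt{7/2}-1+2\tau<1.56$. The bound is
thus negative whenever $(L+1)\mathsf H_L/(L+2)>1.56$. This expression
increases with $L$ and equals $137/72>1.9$ at $L=4$. Altogether,
\begin{equation}\label{eq:sign}
a_L<0\quad\text{for all even }L\ge2,\qquad a_2<-4.5\times10^{-4}\,a^5 .
\end{equation}

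At $b=1$ and large $L$ one finds $t_L=\sqrt3-1+O(1/\ln L)$, and hence
\begin{equation}
\alpha_L\le-(\sqrt3+1)\,\frac{\ln L}{L}+O(1/L).
\end{equation}
When inserted in Eq.~(\ref{eq:aL}), the leading term on the right is
exactly the limit $p\to0$, $r_e\to0$ of Eqs.~(\ref{eq:main}) and
(\ref{eq:range}). The two derivations are independent, so this is a check
of both.

\section{Summary \label{sec:sum}}

The universal description of fermionic dimer-dimer scattering was extended
analytically to higher partial waves. At large $L$ the four-body amplitude
reduces, to all orders in $1/L$, to a three-body expression. Its leading
term, Eq.~(\ref{eq:main}), is given in closed form by on-shell two-fermion
data. Compared with Ref.~\cite{deltuva17}, this result covers arbitrarily
high waves and all orders in the range, proves model independence for a
whole class of potentials, and extends the momentum interval from
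$p<\sqrt2\,\gamma$ to $p<\sqrt5\,\gamma$.

For zero-range forces, virtual dissociation of the dimers overcomes the
exchange repulsion at threshold in every even wave except the $s$ wave. The
repulsion in all waves obtained with frozen dimers \cite{naidon} is
therefore not a property of the exact solution.

The $s$-wave parameters of Ref.~\cite{deltuva17} are not refined here, and
the threshold bounds are one-sided. The relative error of the leading term
in Eq.~(\ref{eq:main}) decreases only as $1/\ln L$, so it is not a
precision formula for $L=2$ or 4. That equation is proved at fixed
finite-range potential and fixed $p$, with no claim of uniformity as
$r_0\to0$ or $p\to0$. A van der Waals tail, which is excluded by assumption
(i), would dominate at sufficiently large $L$. Within these limits,
Eqs.~(\ref{eq:main}) and (\ref{eq:bound}) provide exact tests for
four-body scattering calculations in the continuum and on the lattice.

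\end{document}
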